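# A direct proof that the abelian Gaiotto–Witten categories are relative modular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner, Geer and Young proved that weight modules over the unrolled quantum Gaiotto–Witten superalgebra form a ribbon category, and that a suitable lattice makes this category relative modular. We give a short proof by linear algebra. The ribbon condition reduces to the defining relation of the algebra. The modified trace is obtained by inverting the product $\Lambda$ of the odd generators, and a Kirby-coloured meridian acts through the same element $\Lambda$. Modularity follows by comparing these two facts.

## 1. Statements

### The category

Let $\mathfrak h$ be a finite-dimensional complex vector space with a nondegenerate symmetric bilinear form. Let $Q_1,\dots,Q_n\in\mathfrak h$ satisfy the Fundamental Identity
$$(Q_i,Q_j)=0\quad\text{for all }i,j,$$
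and put $Q=\sum_iQ_i$. Fix $\eta\in\mathbb C$ and write $\xi^s=e^{\eta s}$. We use the Koszul sign rule, and $[\ ,\ ]$ is the supercommutator.

A *module* is a finite-dimensional space $M=\bigoplus_xM_x$, graded by degrees $x=(\lambda,p)\in\mathfrak h\times\mathbb Z/2$ (weight and parity), with odd operators $a_i,b_i$ of weights $Q_i,-Q_i$ such that
$$[a_i,a_j]=[b_i,b_j]=0,\qquad [a_i,b_j]=\delta_{ij}(k_i-k_i^{-1}).\tag{1}$$
Here $k_i$ acts on weight $\lambda$ by $\xi^{(Q_i,\lambda)}$. By the Fundamental Identity, the $k_i$ commute with all the generators. Let $\mathcal C$ be the category of modules and degree-preserving intertwiners. "Simple" means irreducible.

Tensor products and duals are defined by making $k_i$ grouplike and setting
$$\Delta a_i=a_i\otimes1+k_i\otimes a_i,\quad \Delta b_i=b_i\otimes k_i^{-1}+1\otimes b_i,\quad Sa_i=-k_i^{-1}a_i,\quad Sb_i=-k_ib_i.$$
The antipode $S$ visibly respects (1). So does $\Delta$, because the cross terms cancel and
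$$(k_i-k_i^{-1})\otimes k_i^{-1}+k_i\otimes(k_i-k_i^{-1})=\Delta(k_i-k_i^{-1}).$$

Since $S^2=\mathrm{id}$, the central grouplike element $K=k_1\cdots k_n$ makes $\mathcal C$ pivotal. Under $M\otimes M^*=\operatorname{End}_{\mathbb C}(M)$, the duality morphisms $\mathbb C\to M\otimes M^*\to\mathbb C$ are
$$\operatorname{coev}(1)=\mathrm{id}_M,\qquad \operatorname{qtr}(u)=\operatorname{str}(Ku).$$
The right partial trace $\operatorname{ptr}$ is the partial supertrace with $K$ inserted. The left one uses $K^{-1}$.

These are the pivotal categories of [GGY]. Take $\mathfrak h=\mathfrak t^\vee$, identified with $\mathfrak t$ by the metric, and
$$k_i=\mathcal K_i,\qquad a_i=E_i\mathcal K_i,\qquad b_i=(q-q^{-1})F_i\mathcal K_i^{-1}.$$
Then $\xi^s=q^s$ gives their $\mathcal C_R$, and $\xi^s=q^{2s}$ gives their $\widetilde{\mathcal C}_R$.

### Relative modularity

We recall the definition from [DR] and [GGY, §1]. In a ribbon category with braiding $c$ and twist $\theta$, put
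$$\Phi_{V,W}=\operatorname{ptr}_V(c_{V,W}\,c_{W,V})\in\operatorname{End}(W).$$
This is the value of a $V$-coloured meridian around a $W$-coloured strand.

Suppose $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$ is ribbon and graded by an abelian group $G$. Let $X=-X\subset G$ be *small*, meaning that finitely many translates of $X$ never cover $G$. Elements outside $X$ are *generic*. For an abelian group $Z$, the category is *modular relative to $(Z,X)$* if the following hold.

* **(R1)** There is a monoidal functor $\sigma:Z\to\mathcal C_0$ with $\sigma_0=\mathbb C$ and $\theta_{\sigma_z}=\mathrm{id}$, such that $M\otimes\sigma_z\not\cong M$ for $M$ simple and $z\ne0$.
* **(R2)** The double braiding of $M\in\mathcal C_g$ with $\sigma_z$ is a scalar $\psi(g,z)$, where $\psi$ is a bicharacter.
* **(R3)** For generic $g$ there is a finite set $\Theta(g)$ of simple objects of $\mathcal C_g$, with epic evaluation maps, such that the objects $V\otimes\sigma_z$ ($V\in\Theta(g)$, $z\in Z$) are pairwise non-isomorphic and every object of $\mathcal C_g$ is a direct sum of them.
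* **(R4)** There is a nonzero *modified trace*: a family of linear maps $\mathsf t_P:\operatorname{End}(P)\to\mathbb C$, for $P$ projective, with $\mathsf t_P(f'f)=\mathsf t_{P'}(ff')$ and $\mathsf t_{P\otimes M}=\mathsf t_P\circ\operatorname{ptr}_M$. Write $\mathsf d(P)=\mathsf t_P(\mathrm{id})$.
* **(R5)** Put $\Phi_{h,W}=\sum_{U\in\Theta(h)}\mathsf d(U)\Phi_{U,W}$, the Kirby-coloured meridian. There is $\zeta\ne0$ such that, for all generic $g,h$ and all $V,V'\in\Theta(g)$,
$$\mathsf d(V)\,\Phi_{h,V\otimes V'^*}=\begin{cases}\zeta\,\operatorname{coev}\circ\operatorname{qtr}&\text{if }V=V',\\0&\text{otherwise.}\end{cases}$$

The category is *TQFT finite* if, in addition:

* **(F1)** each $\mathcal C_g$ has finitely many indecomposable projectives up to isomorphism and tensoring with the $\sigma_z$;
* **(F2)** $\bigoplus_z\operatorname{Hom}(\sigma_z,P)$ is finite-dimensional for each projective $P$;
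* **(F3)** every projective is a finite direct sum of indecomposable ones.

### The theorems

**Theorem A.** *The category $\mathcal C$ is $\mathbb C$-linear, locally finite, abelian and ribbon, and has enough projectives and injectives.*

**Theorem B.** *Let $\xi^s=e^{\pi\sqrt{-1}\,s}$ and suppose that every $Q_i$ is nonzero. Let $\Gamma$ be the $\mathbb Z$-span of a basis of $\mathfrak h$, and $\Gamma^\vee=\{\lambda:(\lambda,\Gamma)\subset\mathbb Z\}$. Assume that all $Q_i$ lie in $\Gamma^\vee$, and that the effective form*
$$(\gamma,\gamma')+\sum_i(Q_i,\gamma)(Q_i,\gamma')$$
*is even integral on $\Gamma$. Put*
$$G=\mathfrak h/\Gamma^\vee,\qquad Z=\Gamma\times\mathbb Z/2,\qquad D=\Gamma^\vee/\Gamma,$$
*and let $X\subset G$ be the image of $\{\lambda:(Q_i,\lambda)\in\mathbb Z\text{ for some }i\}$. Then $\mathcal C$ is modular relative to $(Z,X)$, with $\zeta=(-1)^n|D|$, and is TQFT finite. Its stabilization coefficients are given by (9) below.*

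The hypotheses imply that $\Gamma\subset\Gamma^\vee$, that $D$ is finite, and that
$$(\gamma,\gamma)\equiv(Q,\gamma)\pmod2\qquad(\gamma\in\Gamma).\tag{2}$$

As in [GGY], two general theorems turn Theorem B into a field theory. A relative modular category, with a square root of $\zeta$, defines a symmetric monoidal functor from admissible decorated cobordisms to $Z$-graded vector spaces [DR, Theorem 6.2]. If the category is TQFT finite, all its state spaces are finite-dimensional [GY, Theorem 1.16].

**Corollary.** *The data of Theorem B define a three-dimensional TQFT with finite-dimensional state spaces.*

## 2. Previous work and what is new

Theorems A and B are the two main theorems of Garner, Geer and Young [GGY, Theorems 1 and 2; §§3.5, 4.2], who built on the $\mathfrak{gl}(1|1)$ constructions of [GY]. To my knowledge theirs is the only previous proof. It follows the method of [DGP], and the recent treatment of $\mathfrak{osp}(2|2n)$ in [PY] is organized similarly. The general criterion of [GPR] still requires unimodularity, control of the transparent objects, and an invertible $S$-matrix.

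The contribution of this note is a shorter and more elementary proof.

| Step | In [GGY] | Here |
|---|---|---|
| Braiding | Comparison of coefficients in signed sums over subsets | Four identities in rank one |
| Ribbon property | Generic semisimplicity and the extension theorem of [GP] | Relation (1) |
| Modified trace | A proof of unimodularity and the existence theorem of [GKP] | The formula $\mathsf t(\Lambda\cdot u)=\operatorname{qtr}(u)$ |
| Modularity | Handle slides [CGP], factorization of transparent morphisms, and traces of Hopf links | Direct evaluation of the meridian |

None of the results in the middle column is assumed. Beyond textbook facts about pivotal categories, Theorems A and B use only the monomial basis of a Clifford algebra and the Krull–Schmidt theorem.

Some hypotheses also disappear. We do not need the integrality assumption of [GGY, §2.5], or the multiplicity-one assumption of [GGY, §3.7]. Theorem A allows zero roots.

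The ideas have classical sources. The $R$-matrix is that of [GGY], built from the standard one for $\mathfrak{gl}(1|1)$. Writing endomorphisms of projective modules as norms goes back to Higman [H], and the link between modified traces and integrals is due to [BBG]. That a surgery meridian acts as an integral is familiar for finite-dimensional factorizable Hopf algebras [KL].

## 3. Proof of Theorem A

Clearly $\mathcal C$ is $\mathbb C$-linear, abelian and locally finite.

**Projectives.** For $x=(\lambda,p)$, let $P_x$ be the Clifford algebra defined by (1) with $k_i=\xi^{(Q_i,\lambda)}$. Grade it so that $1$ has degree $x$, and let the generators act by left multiplication. Then $\operatorname{Hom}(P_x,M)=M_x$. So $P_x$ is projective, and every module is a quotient of a finite sum of such modules. Dualizing gives enough injectives.

**Braiding.** Let $\Upsilon$ act on the tensor product of vectors of weights $\lambda,\mu$ by $\xi^{-(\lambda,\mu)}$, and let $\tau$ be the signed flip. Put
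$$\mathcal R=\prod_i(1+a_i\otimes b_i)\,\Upsilon,\qquad c=\tau\mathcal R.$$
This is natural and degree-preserving. It is invertible because $(a_i\otimes b_i)^2=0$. For an operator $u$ of weight $\pm Q_i$,
$$\Upsilon(u\otimes1)\Upsilon^{-1}=u\otimes k_i^{\mp1},\qquad \Upsilon(1\otimes u)\Upsilon^{-1}=k_i^{\mp1}\otimes u.\tag{3}$$

An even expression in the generators of index $i$ commutes with all generators of other indices. So, after moving $\Upsilon$ to the right by (3), we can check the axioms one index at a time. We omit that index.

The conditions $\mathcal R\Delta(u)=\Delta^{\rm op}(u)\mathcal R$ for $u=a,b$ become
$$\begin{aligned}(1+a\otimes b)(a\otimes k^{-1}+1\otimes a)&=(a\otimes k+1\otimes a)(1+a\otimes b),\\(1+a\otimes b)(b\otimes1+k\otimes b)&=(b\otimes1+k^{-1}\otimes b)(1+a\otimes b).\end{aligned}$$
The differences of the two sides are $a\otimes([a,b]-k+k^{-1})$ and $(k-k^{-1}-[a,b])\otimes b$, which vanish.

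The hexagon identities $\mathcal R_{13}\mathcal R_{23}=(\Delta\otimes\mathrm{id})\mathcal R$ and $\mathcal R_{13}\mathcal R_{12}=(\mathrm{id}\otimes\Delta)\mathcal R$ hold for $\Upsilon$ by bilinearity. What remains is
$$\begin{aligned}(1+a\otimes1\otimes b)(1+k\otimes a\otimes b)&=1+\Delta a\otimes b,\\(1+a\otimes1\otimes b)(1+a\otimes b\otimes k^{-1})&=1+a\otimes\Delta b.\end{aligned}$$
These hold because $b^2=a^2=0$.

**Ribbon property.** A braided pivotal category is ribbon exactly when the right and left partial traces $\theta^r,\theta^l$ of $c_{M,M}$ agree for every $M$ [TV, §3.3]. We compute both.

Both partial supertraces of $\tau$ are the identity. Hence, for operators $u,u'$ of equal parity, the right and left partial supertraces of $\tau(u\otimes u')$ are $(-1)^{|u|}u'u$ and $uu'$. For $I\subset\{1,\dots,n\}$, these rules send $\prod_{i\in I}(a_i\otimes b_i)$ to $\prod_{i\in I}(-b_ia_i)$ and $\prod_{i\in I}a_ib_i$.

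Now expand $\mathcal R$ over subsets $I$, writing $\Upsilon=\sum\xi^{-(\lambda,\mu)}e_\lambda\otimes e_\mu$ with weight projectors $e_\lambda$. Only terms with $\mu=\lambda+\sum_{i\in I}Q_i$ contribute. The right trace of such a term is supported on weight $\lambda$, and its left trace on weight $\mu$. On these weight spaces,
$$\xi^{-(\lambda,\mu)}=\xi^{-(\lambda,\lambda)}\prod_{i\in I}k_i^{-1}=\xi^{-(\mu,\mu)}\prod_{i\in I}k_i.$$
Insert $K^{\pm1}$ and sum over $I$. On weight $\nu$ we obtain
$$\theta^r=\xi^{-(\nu,\nu)}\prod_i(k_i-b_ia_i),\qquad \theta^l=\xi^{-(\nu,\nu)}\prod_i(k_i^{-1}+a_ib_i).\tag{4}$$
By (1), these agree factor by factor. ∎

## 4. Typical modules

Call $\lambda$, or $x=(\lambda,p)$, *typical* if $\xi^{2(Q_i,\lambda)}\ne1$ for all $i$. Let $V_x$ be the quotient of $P_x$ by the left ideal generated by the $a_i$, and let $v$ be the image of $1$. The vectors $b_Iv$, where $b_I=\prod_{i\in I}b_i$ in increasing order, form a basis of $V_x$. For any module put $M^+=\bigcap_i\ker a_i$.

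**Lemma 1.** *A module with only typical weights is a direct sum of modules $V_x$. For typical $x$, the $V_x$ are simple, projective and pairwise non-isomorphic.*

*Proof.* On such a module $\varepsilon_i=k_i-k_i^{-1}$ is invertible. The identity
$$m=a_ib_i\varepsilon_i^{-1}m+b_ia_i\varepsilon_i^{-1}m$$
shows that $M=\ker a_i+b_i\ker a_i$. On $\ker a_i$ we have $a_ib_i=\varepsilon_i$, so $b_i$ is injective there and the sum is direct. The generators of other indices preserve $\ker a_i$. By induction,
$$M=\bigoplus_Ib_IM^+,$$
with each $b_I$ injective on $M^+$. A homogeneous basis of $M^+$ gives the required decomposition.

Counting dimensions gives $V_x^+=\mathbb Cv$. Thus $V_x$ determines $x$, and every nonzero submodule contains $v$. Finally, $P_x$ has only typical weights, so it is semisimple and its quotient $V_x$ is a direct summand. ∎

## 5. The modified trace

Define the degree-zero operator
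$$\Lambda=\prod_ia_ib_i=a_1\cdots a_n\,b_n\cdots b_1.$$
For a module $N$, let $N_0$ be its even part of weight zero. Let $N^{\rm inv}\subset N_0$ be the subspace killed by all $a_i$ and $b_i$.

**Lemma 2.** *If $N$ is projective, then $\Lambda N_0=N^{\rm inv}$, and every morphism $N\to\mathbb C$ vanishes on $N_0\cap\ker\Lambda$.*

*Proof.* Both claims pass to direct sums and summands, so we may take $N=P_x$ and assume $N_0\ne0$. Then all $k_i=1$, and $N$ is the exterior algebra on the $2n$ generators. The joint kernel of the generators is spanned by the top monomial $\Lambda\cdot1$, which has the same degree as $1$. The kernel of $\Lambda$ is the augmentation ideal, which every morphism to $\mathbb C$ kills. Both claims follow. ∎

On $\operatorname{Hom}_{\mathbb C}(M,N)=N\otimes M^*$ the generators act by
$$a_i\cdot u=a_iu-(-1)^{|u|}k_iuk_i^{-1}a_i,\qquad b_i\cdot u=\bigl(b_iu-(-1)^{|u|}ub_i\bigr)k_i.\tag{5}$$
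The invariants are the morphisms $M\to N$, and composition with a morphism commutes with the action. This module is projective if $N$ is, since $\operatorname{Hom}(N\otimes M^*,-)=\operatorname{Hom}(N,-\otimes M)$.

Let $P$ be projective. By Lemma 2, every endomorphism of $P$ has the form $\Lambda\cdot u$ with $u\in\operatorname{End}_{\mathbb C}(P)_0$, and the formula
$$\mathsf t_P(\Lambda\cdot u)=\operatorname{qtr}(u)\tag{6}$$
is well defined.

**Proposition 3.** *Formula (6) defines a modified trace. For typical $\mu$, with $y_i=\xi^{(Q_i,\mu)}$,*
$$\mathsf d(V_{(\mu,p)})=(-1)^p\prod_i(y_i-y_i^{-1})^{-1}.\tag{7}$$

*Proof.* Given morphisms $f:P\to P'$ and $f':P'\to P$ of projectives, write $f=\Lambda\cdot u$ by Lemma 2. Then $f'f=\Lambda\cdot(f'u)$ and $ff'=\Lambda\cdot(uf')$. Cyclicity follows from $\operatorname{qtr}(f'u)=\operatorname{qtr}(uf')$.

The partial trace is induced by the morphism
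$$\mathrm{id}\otimes\operatorname{qtr}\otimes\mathrm{id}:P\otimes M\otimes M^*\otimes P^*\to P\otimes P^*.$$
It therefore commutes with $\Lambda$. It also preserves $\operatorname{qtr}$, so $\mathsf t_{P\otimes M}=\mathsf t_P\circ\operatorname{ptr}_M$.

For (7), let $u$ be the projection of $V_{(\mu,p)}$ onto $\mathbb Cv$ along the other basis vectors, and put $y=\prod_iy_i$. Since $ub_i=0$ and $a_iv=0$, formula (5) gives
$$(\Lambda\cdot u)(v)=y\,a_1\cdots a_nb_n\cdots b_1v=y\prod_i(y_i-y_i^{-1})\,v.$$
The morphism $\Lambda\cdot u$ is therefore multiplication by this scalar, while $\operatorname{qtr}(u)=(-1)^py$. ∎

Formula (7) is the normalization used in [GGY]. It determines the trace, because every projective $P$ is a summand of $V_x\otimes V_x^*\otimes P$.

## 6. The meridian

**Proposition 4.** *Let $V=V_{(\mu,p)}$ and $y_i=\xi^{(Q_i,\mu)}$. On the weight-$\nu$ part of any module $W$,*
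$$\Phi_{V,W}=(-1)^{n+p}\,\xi^{-2(\mu,\nu)}\,K\prod_i\bigl(y_i\,a_ib_i+y_i^{-1}\,b_ia_i\bigr).\tag{8}$$

*Proof.* Write $V=L_1\otimes\cdots\otimes L_n\otimes\mathbb Cv$, where $L_i$ has basis $1,b_i$, and $a_i,b_i$ act on the factor $L_i$. In this basis $a_ib_i=\operatorname{diag}(y_i-y_i^{-1},0)$.

If $w$ has weight $\nu$, then $\Upsilon^2$ multiplies $w\otimes b_Iv$ by $\xi^{-2(\mu,\nu)}\prod_{i\in I}\xi^{2(Q_i,\nu)}$. Hence, by (3), the double braiding $\mathcal R_{21}\mathcal R$ acts on $w\otimes V$ as $\xi^{-2(\mu,\nu)}T_1\cdots T_n$, where
$$T_i=(1-b_i\otimes a_i)\,(1+y_i^{-1}k_ia_i\otimes b_i)\,\operatorname{diag}(1,k_i^2)\in\operatorname{End}_{\mathbb C}(W\otimes L_i),$$
with $k_i$ acting on $W$.

Each $T_i$ is even and is the only factor involving $L_i$. So the partial supertrace over $V$ is $(-1)^p\prod_i\operatorname{str}_{L_i}T_i$. The terms of the first two factors of $T_i$ that are diagonal on $L_i$ are $1+y_i^{-1}k_ib_ia_i\otimes a_ib_i$. Including the factor $y_i$ from the pivot and using (1), we get
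$$y_i\operatorname{str}_{L_i}T_i=y_i(1-k_i^2)+(y_i-y_i^{-1})k_ib_ia_i=-k_i\bigl(y_ia_ib_i+y_i^{-1}b_ia_i\bigr).$$
Multiplying over $i$ gives (8). ∎

## 7. Proof of Theorem B

Now $\xi^{2s}=1$ exactly when $s\in\mathbb Z$.

Let $\mathcal C_g$ consist of the modules whose weights lie in the coset $g$. This is a $G$-grading because $Q_i\in\Gamma^\vee$. The set $X$ is symmetric. Its preimage in $\mathfrak h$ is a countable union of affine hyperplanes, because every $Q_i\ne0$. Hence $X$ is small. Every weight in a generic coset is typical.

**(R1) and (R2).** For $z=(\gamma,p)\in Z$, let $\sigma_z$ be a line of degree $z$ with $a_i=b_i=0$. This is a module because $(Q_i,\gamma)\in\mathbb Z$. The identifications $\sigma_z\otimes\sigma_{z'}=\sigma_{z+z'}$ make $\sigma$ monoidal. By (4) and (2), the twist of $\sigma_z$ is $\xi^{(Q,\gamma)-(\gamma,\gamma)}=1$.

Its double braiding with $M\in\mathcal C_g$ is $\Upsilon^2$. This is the scalar $\psi(g,z)=\xi^{-2(\lambda,\gamma)}$ for any $\lambda\in g$, and $\psi$ is a bicharacter.

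Let $M$ be simple. Any product of $n+1$ of the $a_i$ vanishes, and likewise for the $b_i$. Thus $M^+$ contains a homogeneous vector $m\ne0$, and $\sum_ib_iM\ne M$. The vectors $b_Im$ span $M$, so $M/\sum_ib_iM$ is a line. Tensoring with $\sigma_z$ shifts the degree of this line by $z$. Hence $M\otimes\sigma_z\cong M$ forces $z=0$.

**(R3) and (R4).** For typical $x$ we have $V_x\otimes\sigma_z\cong V_{x+z}$, since the $a_i$ kill $v\otimes1$. Let $\Theta(g)$ consist of one $V_x$ for each of the $|D|$ orbits of $Z$ on $g\times\mathbb Z/2$. The evaluation map of a nonzero module is onto, so Lemma 1 gives (R3). Proposition 3 gives (R4).

**(R5).** We first evaluate the Kirby-coloured meridian on all of $\mathcal C_0$.

**Lemma 5.** *Let $h$ be generic and $W\in\mathcal C_0$. If $w\in W$ has degree $z$, then*
$$\Phi_{h,W}(w)=\begin{cases}(-1)^n|D|\,\psi(h,z)\,K\Lambda w&\text{if }z\in Z,\\0&\text{otherwise.}\end{cases}$$

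*Proof.* Let $\nu\in\Gamma^\vee$ be the weight of $w$. By (7) and (8),
$$\Phi_{h,W}(w)=(-1)^nK\sum_{\mu\in h/\Gamma}\xi^{-2(\mu,\nu)}A_\mu w,\qquad A_\mu=\prod_i\frac{y_i^2\,a_ib_i+b_ia_i}{y_i^2-1},$$
where $y_i^2=\xi^{2(Q_i,\mu)}$. Each term depends only on $\mu$ modulo $\Gamma$.

Suppose that $(Q_j,\nu)\notin\mathbb Z$ for some $j$, so that $\nu\notin\Gamma$. The substitution $\mu\mapsto\mu+Q_j$ permutes $h/\Gamma$ and fixes $A_\mu$. It multiplies every term by $\xi^{-2(Q_j,\nu)}\ne1$, so the sum is zero.

Otherwise $b_ia_i=-a_ib_i$ on weight $\nu$ for every $i$, and therefore $A_\mu w=\Lambda w$. What remains is a sum of the character $\xi^{-2(\,\cdot\,,\nu)}$ over a translate of $D$. This character of $D$ is trivial exactly when $\nu\in\Gamma^{\vee\vee}=\Gamma$. The sum is $|D|\psi(h,z)$ in that case and zero otherwise. ∎

Now take $W=V\otimes V'^*$ with $V,V'\in\Theta(g)$, and let $w\in W$ have degree $z$. Suppose $\Phi_{h,W}(w)\ne0$. By Lemma 5, $z\in Z$ and $\Lambda w\ne0$. All $2n$ generators anticommute on the submodule generated by $w$, so they kill $\Lambda w$. Thus $\Lambda w$ spans a copy of $\sigma_z$, and
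$$0\ne\operatorname{Hom}(\sigma_z,V\otimes V'^*)\cong\operatorname{Hom}(V'\otimes\sigma_z,V).$$
By (R3), $V=V'$ and $z=0$.

Since $\operatorname{qtr}$ also vanishes in nonzero degrees, it remains to check (R5) for $V=V'$ and $w\in\operatorname{End}_{\mathbb C}(V)_0$. By Lemma 2 and Schur's lemma, $\Lambda\cdot w=s\,\mathrm{id}_V$ for a scalar $s$. Definition (6) says that $s\,\mathsf d(V)=\operatorname{qtr}(w)$. Lemma 5 therefore gives
$$\mathsf d(V)\,\Phi_{h,W}(w)=(-1)^n|D|\operatorname{qtr}(w)\,\mathrm{id}_V.$$
This is (R5) with $\zeta=(-1)^n|D|$.

**TQFT finiteness.** Krull–Schmidt gives (F3). It also shows that every indecomposable projective in $\mathcal C_g$ is isomorphic to one of the finitely many indecomposable summands of some $P_x$ with $x\in g\times\mathbb Z/2$. We have $P_x\otimes\sigma_z\cong P_{x+z}$, since both represent $M\mapsto M_{x+z}$. There are only $|D|$ orbits of such $x$, which proves (F1). Finally, $\bigoplus_z\operatorname{Hom}(\sigma_z,P)$ embeds in $\bigoplus_zP_z\subset P$, which proves (F2).

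**Stabilization coefficients.** Let $g$ be generic and $V\in\Theta(g)$. Treating the twists of simple modules as scalars, the coefficients $\Delta_\pm$ are defined by
$$\Delta_-\,\mathrm{id}_V=\sum_{U\in\Theta(g)}\mathsf d(U)\,\theta_U^{-1}\theta_V^{-1}\Phi_{U,V},\qquad \Delta_+\,\mathrm{id}_V=\sum_{U\in\Theta(g)}\mathsf d(U)\,\theta_U\theta_V\,\Phi_{U^*,V}.$$
Choose even representatives $V_\lambda=V_{(\lambda,0)}$. Evaluating (4) and (8) on $v\in V_\lambda$ gives
$$\theta_{V_\lambda}=\xi^{(Q-\lambda,\lambda)},\qquad \Phi_{V_{(\mu,p)},V_\lambda}=(-1)^{n+p}\,\frac{\xi^{(Q,\lambda+\mu)-2(\lambda,\mu)}}{\mathsf d(V_\lambda)}.$$
Also $V_\mu^*\cong V_{(Q-\mu,n)}$, because the $a_i$ kill the basis vector dual to $b_1\cdots b_nv$. Substituting $\mu=\lambda+\delta$, for any $\lambda\in g$ we obtain
$$\Delta_\pm=(\pm1)^n\sum_{\delta\in D}\xi^{\mp(\delta,\delta)}\,\frac{\mathsf d(V_{\lambda+\delta})}{\mathsf d(V_\lambda)}.\tag{9}$$
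This completes the proof. ∎

*Remark.* The formula printed in [GGY, §4.2] omits the factor $(\pm1)^n$. The factor is needed for the general identity $\zeta=\Delta_+\Delta_-$, as the case $D=0$ with $n$ odd shows. It does appear in the analogous formula of [GGY, §5.2].
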